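# The Lewin–Rota Nodari conjecture in dimensions two, three and four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M(\omega)$ be the mass of the ground state of $-\Delta u+\omega u=u^q-u^p$ in $\mathbb R^d$, where $p>q>1$. Lewin and Rota Nodari conjectured that $M'$ vanishes at most once. We prove this for all exponents when $d=2,3,4$, and in every dimension $d\ge2$ when $q\le1+4/d$. In these cases energy minimizers are unique at every mass.

## 1. Introduction

Let $d\ge2$ and $p>q>1$. The equation
$$-\Delta u+\omega u=u^q-u^p\quad\text{in }\mathbb R^d,\qquad \omega>0,\tag{1}$$
has a positive decaying solution exactly when
$$\omega<\omega_*:=\max_{t>0}\Big(\frac{2t^{q-1}}{q+1}-\frac{2t^{p-1}}{p+1}\Big).$$
This solution $u_\omega$ is unique up to translations. Its mass $M(\omega)=\int u_\omega^2$ governs the number of solutions of prescribed mass. Through the slope criterion of [3], it also governs the stability of the standing waves.

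Lewin and Rota Nodari [7, Conjectures 1 and 2] conjectured that $M'$ vanishes at most once. More precisely, they conjectured that $M'>0$ if $q\le1+4/d$, and that $M'$ has exactly one zero if $q>1+4/d$ and $d\le6$. The cubic–quintic case $(q,p)=(3,5)$ had been conjectured by Killip, Oh, Pocovnicu and Visan [5, Conjecture 2.3] for $d=3$, and by Carles and Sparber [1] for $d=2$.

### Previous results

- Lewin and Rota Nodari [7] determined the behaviour of $M$ at both endpoints. They proved uniqueness of energy minimizers outside a finite set of masses.
- Luo [8] proved the conjecture for $d=3$ and $q\le7/3$. He also proved it for $d=3$, $p-q\le D$ and $0<q-7/3<e_D$, with $e_D$ sufficiently small. He lists the general case $p>q>7/3$ as open.
- The single pair $(q,p)=(3,5)$ is treated in the preprints [11, 12] for $d=3$ and [4] for $d=2$. We do not use them. We note that [12, Theorems 1.4–1.5] places the minimum of $M$ where $\int u^6=\frac13\int|\nabla u|^2$, whereas [5, Theorem 2.2] gives $M'<0$ at such a point.

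### New results

**Theorem.** Let $p>q>1$.

1. If $d\ge2$ and $q\le1+4/d$, then $M'>0$ on $(0,\omega_*)$.
2. If $d\in\{2,3,4\}$ and $q>1+4/d$, then $M'$ has exactly one zero $\omega_c$. Moreover $M''(\omega_c)>0$, so $M'<0$ on $(0,\omega_c)$ and $M'>0$ on $(\omega_c,\omega_*)$.

There is no upper bound on $p$, and in part 2 none on $q$. Thus both conjectures of [7] hold in full for $d=2,3,4$. The case $d\ge5$, $q>1+4/d$ is not settled here.

**Corollary.** In both cases of the Theorem, the energy
$$\mathcal E(u)=\int\Big(\frac{|\nabla u|^2}2-\frac{|u|^{q+1}}{q+1}+\frac{|u|^{p+1}}{p+1}\Big)$$
has at most one minimizer of each mass, up to phase and translation. In case 2, the number of positive solutions of (1) with mass $\mu$ and arbitrary $\omega>0$, up to translation, is $0$, $1$ or $2$ according as $\mu$ is less than, equal to or greater than $M(\omega_c)$.

### Method

One step resembles the approach of Molle, Moroz and Riey [9] to the mass–energy curves of the Gross–Pitaevskii–Poisson equation. They treat the energy, Nehari and Pohozaev identities as a linear system for the integrals of a solution. From it they read off the second derivative of the energy along the mass-preserving dilation.

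We use the analogous system to third order at a critical point of $M$. The system then determines $M''$ up to terms that measure the change of shape of $u_\omega$. We control these with a new concavity theorem (Proposition 3) and a cubic inequality (Lemma 5). The conclusion is that every critical point of $M$ is a strict minimum.

Showing that all turning points bend the same way is a classical strategy; see [10]. The comparison functions $u$ and $ru'$ are those of Kwong [6]. Our deformation of level sets is in the spirit of the interpolation in [2].

## 2. Preliminaries

Put
$$m=q-1,\qquad n=p-1,\qquad \nu=4/d,\qquad h_k(t)=m^kt^m-n^kt^n,$$
so that $th_k'=h_{k+1}$. Let
$$H=h_0-\omega,\qquad f(t)=tH(t),\qquad F(t)=\int_0^tf .$$
When no argument is shown, these functions are evaluated at $u=u_\omega$. Let $L=-\Delta-f'(u)$, acting on radial functions, and let $Q$ be its bilinear form.

The function $H$ has two positive zeros $t_-<t_+$, with $h_1(t_-)>0>h_1(t_+)$ and $F(t_+)>0$. We use the following results of [7, Theorems 2–4 and Section 3.2].

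- **(F1)** The solution $u$ is smooth and radially decreasing, $t_-<u(0)<t_+$, and $L$ has trivial radial kernel. The function $M$ is smooth.
- **(F2)** $M(\omega)\to\infty$ as $\omega\to\omega_*$. If $d\le4$ and $q>1+4/d$, then also $M(\omega)\to\infty$ as $\omega\to0$.

The maximum defining $\omega_*$ is attained at a point $t_*<t_+$ with $mt_*^m/(m+2)=nt_*^n/(n+2)$. This gives $-h_1(t_*)=mn\omega_*/2$. Since $-h_1$ increases where it is positive,
$$-h_1(t_+)>mn\omega_*/2.\tag{2}$$

With $r=|x|$, define
$$v=\omega\,\partial_\omega u_\omega,\qquad \zeta=-ru',\qquad \varphi=v/u,\qquad \eta=\zeta/u.$$
Then
$$Lu=-uh_1,\qquad L\zeta=-2f,\qquad Lv=-\omega u.\tag{3}$$
Writing $K=r^{d-1}u^2\eta'$, we obtain
$$K'=r^{d-1}u^2(2H-\eta h_1),\qquad (r^{d-1}u^2\varphi')'=r^{d-1}u^2(\omega-\varphi h_1).\tag{4}$$

**Behaviour at $0$ and $\infty$.** The functions $\varphi$ and $\eta$ are smooth in $r^2$, and $\eta=H(u(0))r^2/d+O(r^4)$. At infinity, $u'/u\to-\sqrt\omega$. The usual comparison argument gives, for each $\varepsilon>0$ and locally uniformly in $\omega$,
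$$e^{-(\sqrt\omega+\varepsilon)r}\lesssim u,\qquad u+|v|\lesssim e^{-(\sqrt\omega-\varepsilon)r}.$$
In particular $u^m\varphi$ is bounded. Integrating (4) from $r$ to $\infty$ shows that $\varphi'$ and $\eta'$ are bounded. By the differential equations, all higher derivatives of $\log u$, $\varphi$ and $\eta$ grow at most polynomially. These bounds justify the integrations by parts below.

**The second derivative of $M$.** Write $\dot u=\partial_\omega u$, and let tildes refer to a second frequency $\tilde\omega$. From $L\dot u=-u$ we get
$$\tfrac12\big(M'(\tilde\omega)-M'(\omega)\big)=\int(\tilde u-u)(\dot{\tilde u}+\dot u)+\int\big(f'(u)-\tilde f'(\tilde u)\big)\dot u\,\dot{\tilde u}.$$
Divide by $\tilde\omega-\omega$ and pass to the limit, using that $f''(u)\dot u=O(u^m|\varphi|)$ is bounded locally uniformly in $\omega$. This gives
$$\tfrac12\omega^3M''=3\omega\int v^2-\int f''(u)v^3.\tag{5}$$

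We also use Descartes' rule: a nontrivial combination of $1,t^m,t^n$ has at most two positive zeros, counted with multiplicity.

## 3. A concavity theorem

In this section $d\ge2$, $p>q>1$ and $\omega\in(0,\omega_*)$ are arbitrary.

**Lemma 1.** $\eta'>0$ for $r>0$.

*Proof.* The Pohozaev function
$$W=r^d(u'^2+2F)+(d-2)r^{d-1}uu'$$
vanishes at $0$ and $\infty$, and $W'=r^{d-1}(2dF-(d-2)uf)$. The function $2dF(t)-(d-2)tf(t)$ is negative near $0$ and positive at $t_+$. By Descartes' rule it has exactly one zero in between. Hence $W$ first increases and then decreases, so $W>0$.

The equation for $u$ gives
$$K=W+r^d(uf-2F)=W+r^d\int_0^{u}t\,h_1(t)\,dt.$$
Thus $K>0$ wherever $h_1(u)\ge0$. The remaining radii form an interval starting at $0$, on which $h_1<0<H$. There $K'>0$ by (4), and $K(0)=0$. ∎

**Lemma 2.** $D:=h_1^2-Hh_2>0$ on $(0,t_+)$.

*Proof.* Direct computation gives
$$h_1^2-h_0h_2=(n-m)^2t^{m+n},\qquad h_2^2-h_1h_3=mn(n-m)^2t^{m+n}.\tag{6}$$
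On $(t_-,t_+)$ we have $h_0>\omega$, so
$$D=\Big(1-\frac\omega{h_0}\Big)(h_1^2-h_0h_2)+\frac\omega{h_0}h_1^2>0.$$
On $(0,t_-]$ we have $h_1>0$ and $t(D/h_1)'=H(h_2^2-h_1h_3)/h_1^2\le0$. Hence $D/h_1\ge h_1(t_-)>0$ there. ∎

By Lemma 1, $\eta$ is an increasing bijection of $[0,\infty)$, and we may use it as a variable.

**Proposition 3.** The function $\varphi$ is a strictly concave function of $\eta$. The operator $L$ has exactly one negative radial eigenvalue.

*Proof.* Let $Z$ be the regular radial solution of $LZ=0$ with $Z(0)=u(0)$. Put $\chi_0=Z/u$ and $\chi_1=\varphi$. For $j=0,1$ define
$$\beta_j=\chi_j'/\eta',\qquad \alpha_j=\chi_j-\beta_j\eta,$$
$$\Gamma_j=\alpha_jh_1+2\beta_jH-j\omega,\qquad \Theta_j=\alpha_jh_2+2\beta_jh_1.$$
These functions are smooth on $[0,\infty)$. As in (4), $(K\beta_j)'=r^{d-1}u^2(j\omega-\chi_jh_1)$. Together with $\frac{d}{dr}h_k(u)=-\frac\eta r h_{k+1}$, this gives
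$$\beta_j'=-\frac{\Gamma_j}{\eta'},\qquad \alpha_j'=\frac{\eta\Gamma_j}{\eta'},\qquad (K\Gamma_j)'=-\frac\eta rK\Theta_j.\tag{7}$$
In particular $\Gamma_j(0)=0$. We must show that $\Gamma_1>0$ for $r>0$.

*Step 1: $Z$ changes sign.* Otherwise $Z>0$, and therefore $Q\ge0$. But $Q(\zeta,\zeta)=-(d-2)\int|\nabla u|^2\le0$ by (3) and the Pohozaev identity, while $L\zeta\neq0$. This is a contradiction.

*Step 2: $\Gamma_0>0$ for $r>0$.* At any zero of $\Gamma_0$,
$$H\Theta_0=-\alpha_0D,\qquad h_1\Theta_0=2\beta_0D.\tag{8}$$
Since $\alpha_0(0)=1$, we get $\Theta_0(0)<0$. So $\Gamma_0>0$ for small $r>0$.

Suppose that $r_1$ is the first positive zero of $\Gamma_0$. By (7), $\alpha_0(r_1)>1$ and $\Theta_0(r_1)\ge0$. The first identity in (8) forces $\Theta_0(r_1)>0$ and $u(r_1)<t_-$. Hence $h_1>0$ on $[r_1,\infty)$, and the second identity gives $\beta_0(r_1)>0$. Also, $\Gamma_0<0$ just after $r_1$.

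At a next zero $r_2$ we would have $\beta_0(r_2)>\beta_0(r_1)>0$. Then (7) and (8) would give $(K\Gamma_0)'(r_2)<0$, which is impossible. So $\beta_0$ has its global minimum at $r_1$ and is positive everywhere. Then $\chi_0\ge1$, contradicting Step 1.

Thus $\chi_0$ is strictly concave in $\eta$. Hence $Z$ has exactly one zero and is negative after it. Sturm's oscillation theorem gives the assertion on $L$.

*Step 3: $\Gamma_1/\Gamma_0$ is strictly decreasing.* By Lemma 2 there are smooth functions $A_1,A_2$ of $r\ge0$ with
$$h_3=A_1h_1+A_2h_2,\qquad h_2=A_1H+A_2h_1.$$
By (6), $A_1=(h_1h_3-h_2^2)/D<0$. From (7),
$$\Theta_j'=\frac{\eta h_2-2h_1}{\eta'}\,\Gamma_j-\frac\eta r\big(A_1(\Gamma_j+j\omega)+A_2\Theta_j\big).$$
Hence $\Omega=K(\Gamma_1\Theta_0-\Gamma_0\Theta_1)$ satisfies
$$\Omega'+\frac\eta rA_2\Omega=\frac\eta r\,\omega A_1K\Gamma_0<0,\qquad \Omega(0)=0.$$
So $\Omega<0$ for $r>0$, and $(\Gamma_1/\Gamma_0)'=\eta\Omega/(rK\Gamma_0^2)<0$.

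*Step 4: $\Gamma_1>0$ for $r>0$.* Otherwise Step 3 gives $\varepsilon>0$ with $\Gamma_1+\varepsilon\Gamma_0\le0$ for all large $r$. Then $\chi_1+\varepsilon\chi_0$ is eventually convex in $\eta$, so it is bounded below by an affine function of $\eta$. Therefore $0<-Z\lesssim|v|+u+\zeta$ for large $r$. This gives $Z\in L^2$, contradicting (F1). ∎

## 4. Identities at a critical point of the mass

From now on fix $\omega$ with $M'(\omega)=0$, that is, $\int uv=0$. We multiply Lebesgue measure by a constant so that $\frac12\int|\nabla u|^2=1$ at this $\omega$, and write
$$\langle X\rangle=\tfrac12\int X\,|\nabla u|^2 .$$

By (3), $Q(v,\psi)=0$ for all $\psi\perp u$, including $\psi=v$. It follows that
$$Q(\psi,\psi)\ge0\quad\text{for all radial }\psi\perp u.\tag{9}$$
Indeed, otherwise $Q\le0$ on the plane spanned by $v$ and $\psi$, contrary to Proposition 3 and (F1).

### The change of shape

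The mass-preserving dilation is generated by $\Lambda=u-\frac2d\zeta$, and $\Lambda\perp u$. Set
$$a=\varphi(0),\qquad w=v-a\Lambda,\qquad \delta=\frac w\zeta=\frac{\varphi-a}{\eta}+\frac{2a}d,\qquad z=-r\delta'.$$
By Section 2, $\delta$ and $z$ are smooth and bounded.

The function $w/u=\delta\eta$ is strictly concave in $\eta$ and vanishes at $\eta=0$. Hence
$$z>0\quad\text{for }r>0.$$
Since $w\perp u$, the function $\delta$ has a unique zero $r_0$, and $\delta(0)>0$.

Under the probability measure $u^2dx/M$, the mean of $\eta$ is $d/2$ and that of $w/u$ is $0$. By Jensen's inequality, $w>0$ at the point where $\eta=d/2$. Thus
$$w<0\ \text{ and }\ \Lambda<0\quad\text{for }r>r_0.\tag{10}$$

Let $\pi_k$ be the probability measure proportional to $\zeta u^kdx$. Note that $\int\zeta u^k=\frac d{k+1}\int u^{k+1}$. Since $u$ decreases, Chebyshev's integral inequality gives
$$\int X\,d\pi_1\le\int X\,d\pi_q\le\int X\,d\pi_p\tag{11}$$
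for bounded nonincreasing $X(r)$. The inequalities are strict if $X$ is strictly decreasing. Put
$$B=\int\frac{u^{q+1}}{q+1},\qquad C=\int\frac{u^{p+1}}{p+1},\qquad b=\frac1B\int u^qw,\qquad c=\frac1C\int u^pw.$$
Taking $X=\delta$ in (11) gives
$$0<b<c.\tag{12}$$

The equation for $u$ and its derivative $Lu'=-(d-1)u'/r^2$ yield, after integration by parts,
$$\int f\zeta\chi=\langle(d-2)\chi-r\chi'\rangle,\qquad Q(\zeta\chi,\zeta\tilde\chi)=2\langle(r\chi)'(r\tilde\chi)'-(d-1)\chi\tilde\chi\rangle\tag{13}$$
for bounded Lipschitz radial $\chi,\tilde\chi$. Define $T_k=\langle e_k\rangle$, where
$$\begin{aligned}
e_1&=(d-2)\delta+z,\\
e_2&=-2(d-2)\delta^2-4\delta z+2z^2,\\
e_3&=2(d^2-4)\delta^3+6(d+2)(\delta^2z-\delta z^2)+6z^3.
\end{aligned}$$
By (13), $T_1=\int fw=bB-cC$ and $T_2=Q(w,w)$.

### The energy–Nehari–Pohozaev system

Put
$$N=B-C,\qquad E=\mathcal E(u)=1-N,\qquad \sigma=\omega M/\nu>0,\qquad P=(m-\nu)(n-\nu).$$
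The Nehari and Pohozaev identities are equivalent to
$$mB-nC=\nu,\qquad E=\tfrac2d(1-\sigma).\tag{14}$$
In particular
$$mN=\nu+(n-m)C>0.\tag{15}$$
Since $\int f\Lambda=\nu$ and $\int fv=-\frac12\int\zeta Lv=\sigma$, we have
$$\sigma=a\nu+T_1.\tag{16}$$

By (3), $L\Lambda=(\nu-m)u^q+(n-\nu)u^p-\nu\omega u$. Also $\int\Lambda u^q=mB$ and $\int\Lambda u^p=nC$. So $\tau:=Q(\Lambda,\Lambda)$, which is nonnegative by (9), satisfies
$$\tau=\nu^2-m^2B+n^2C=P-mnE=n(n-m)C-\nu(m-\nu).\tag{17}$$
Because $Q(v,\cdot)$ vanishes on $u^\perp$, we have $Q(w,w)=a^2\tau$ and $Q(w,\Lambda)=-a\tau$. That is,
$$T_2=a^2\tau\ge0,\qquad a\tau=(m-\nu)bB-(n-\nu)cC=(m-\nu)T_1-(n-m)cC.\tag{18}$$
Finally,
$$g:=Lw=-\omega(1-a\nu)u+a(m-\nu)u^q-a(n-\nu)u^p.\tag{19}$$

## 5. Proof of part 1

Let $m\le\nu$. By (F2) it suffices to exclude a critical point. At such a point, (16)–(18) give
$$(n-m)C\,(c+na)=(m-\nu)\sigma\le0.\tag{20}$$
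Since $c>0$, this forces $a<0$.

The function $\varphi$ is concave in $\eta$, starts at $a<0$, and is positive somewhere. Hence its initial slope $\beta_1(0)$ is positive. Consider
$$\gamma(t)=ah_1(t)+2\beta_1(0)H(t)-\omega.$$
We have $\gamma(0)<0$ and $\gamma(u(0))=\Gamma_1(0)=0$. Also $u(0)\gamma'(u(0))=\Theta_1(0)\le0$, by (7) and the positivity of $\Gamma_1$.

So either $u(0)$ is a double zero of $\gamma$, or $\gamma$ has another zero in $(0,u(0))$. In both cases Descartes' rule gives $\gamma<0$ on $(u(0),\infty)$. At $t_+$ this reads $ah_1(t_+)<\omega$, and (2) gives
$$n|a|<\frac{2\omega}{m\omega_*}.$$

By the definition of $\omega_*$, we have $N\le\omega_*M/2$. Thus $n|a|N<\nu\sigma/m$. On the other hand, $cN>T_1>\sigma$ by (12) and (16). Hence $(c+na)N>(m-\nu)\sigma/m$. By (15), $0<(n-m)C<mN$, so
$$(n-m)C(c+na)>\frac{(n-m)C}{mN}(m-\nu)\sigma\ge(m-\nu)\sigma.$$
This contradicts (20). ∎

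## 6. The third variation

**Lemma 4.** At a critical point of $M$,
$$\tfrac12\omega^3M''=a^2P(a\nu+3T_1)-(2m+2n-3\nu)\,aT_2+T_3.\tag{21}$$

*Proof.* For small $|s|$, the map $\Phi_s(x)=(1+sd\,\delta(|x|))^{1/d}x$ is a diffeomorphism of $\mathbb R^d$ with Jacobian $1+s(d\delta-z)$. Let $U_s=u\circ\Phi_s^{-1}$.

We have $\partial_sU_s|_{s=0}=\zeta\delta=w$, and every integral $\int U_s^k$ is affine in $s$. In particular $\int U_s^2=M$. Changing variables,
$$T(s):=\tfrac12\int|\nabla U_s|^2=\Big\langle\frac{(1+sd\delta)^{2-2/d}}{1+sd\delta-sz}\Big\rangle=\sum_{j\ge0}\big\langle(sz)^j(1+sd\delta)^{1-2/d-j}\big\rangle.$$
Expanding gives $T^{(k)}(0)=T_k$ for $k=1,2,3$.

Now let $V_s(x)=e^{as}U_s(e^{2as/d}x)$. This path has constant mass and initial velocity $w+a\Lambda=v$. Its energy is
$$\mathcal E(V_s)=e^{\nu as}T(s)-e^{mas}(1+bs)B+e^{nas}(1+cs)C.\tag{22}$$
We compute the third derivative at $s=0$ in two ways.

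First we differentiate under the integral sign. This is allowed because $V_s$ decays exponentially and all derivatives of $\log V_s$ grow at most polynomially, uniformly for small $s$. Let $v_2=\partial_s^2V_s|_{s=0}$. Constancy of the mass gives $\int uv_2=-\int v^2$, so $Q(v,v_2)=\omega\int v^2$. Since $u$ is a critical point of $\mathcal E+\frac\omega2\|\cdot\|_2^2$, (5) yields
$$\frac{d^3}{ds^3}\mathcal E(V_s)\Big|_{s=0}=3Q(v,v_2)-\int f''(u)v^3=\tfrac12\omega^3M''.$$

By (22), the same derivative equals
$$a^3(\nu^3-m^3B+n^3C)+3a^2(\nu^2T_1-m^2bB+n^2cC)+3a\nu T_2+T_3.$$
The polynomial $k^2-(m+n)k+mn$ vanishes at $k=m,n$ and equals $P$ at $k=\nu$. So by (14), (17) and (18), the first bracket is $(m+n)\tau+\nu P$ and the second is $PT_1-(m+n)a\tau$. Substituting $a^2\tau=T_2$ gives (21). ∎

The next lemma is the step that requires $d\le4$.

**Lemma 5.** Let $d\in\{2,3,4\}$ and $\theta\ge0$. Assume:

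- **(A)** $\int(\theta f-g)\,\zeta\,G(\delta)\ge0$ for every nonnegative nondecreasing $G\in C^1(\mathbb R)$;
- **(B)** $Q(\psi,\psi)\ge0$ for every radial $\psi\in H^1$ that vanishes for $r\le r_0$.

Then
$$T_3+(d-1)\theta^2T_1+\tfrac14(d-2)(d+6)\theta^3>0.$$

*Proof.* If $d=2$, then $e_1=z$ and $e_3=6z(z-2\delta)^2$, and the claim is clear. Let $d\in\{3,4\}$ and put
$$\ell=(d-1)\theta^2e_1+\tfrac14(d-2)(d+6)\theta^3,\qquad y=\delta+\tfrac\theta2,\qquad \xi=\max(-\delta,0).$$
Take $G(\delta)=\frac35(d+2)(\delta-\frac34\theta)_+^2$, and define
$$X=2G'(\delta)\,z(z-y)-2G(\delta)\big((d-2)y+z\big),$$
$$Y=-2(d-2)\xi^3+6\xi^2z+\tfrac92\xi z^2.$$
By (13), (A) and (B),
$$\langle X\rangle=\int(g-\theta f)\zeta G(\delta)\le0,\qquad \langle Y\rangle=Q(\zeta\xi^{3/2},\zeta\xi^{3/2})\ge0.$$
It therefore suffices to prove that
$$e_3+\ell+X-(\tfrac{3d}2+1)Y\ge0\tag{23}$$
for all real $\delta$ and all $z>0$, with strict inequality when $\delta<0$.

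*The range $\delta\ge\frac34\theta$.* Here $Y=0$ and $y\ge0$. Substituting $\delta=y-\theta/2$ and expanding gives
$$e_3+X=\Pi-\tfrac38(d+2)\theta^2e_1-\tfrac7{16}(d^2-4)\theta^3,$$
where
$$\Pi=\tfrac{d+2}5\big(4(d-2)y^3+12y^2z-18yz^2\big)+6z^3.$$
For $d=3$, we have $\Pi=6z(z-y)(z-2y)+4y^3\ge y^3$, and
$$e_3+\ell+X=\Pi+\tfrac18\theta^2e_1+\tfrac1{16}\theta^3\ge0.$$
For $d=4$, we have $\Pi=6(z-2y)^2(z+\frac25y)$ and $e_1\ge\frac32\theta$, so
$$e_3+\ell+X=\Pi+\tfrac14\theta^2(3e_1-\theta)\ge0.$$

*The range $0\le\delta<\frac34\theta$.* Here $X=Y=0$, and the case $\delta=0$ is clear. Otherwise write $(\delta,z)=\varepsilon(\frac34\theta,\bar z)$ with $0<\varepsilon<1$. Since $X$ vanishes at $\delta=\frac34\theta$, the previous case gives
$$e_3(\delta,z)=\varepsilon^3e_3(\tfrac34\theta,\bar z)\ge-\varepsilon^3\ell(\tfrac34\theta,\bar z)\ge-\ell(\delta,z).$$

*The range $\delta<0$.* Here $X=0$. Since $\frac34(10-d)\ge\frac92$,
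$$\begin{aligned}
e_3-(\tfrac{3d}2+1)Y&=(d-2)^2\xi^3-3(d-2)\xi^2z+\tfrac34(10-d)\xi z^2+6z^3\\
&\ge\tfrac12(d-2)^2\xi^3+\tfrac12\xi\big(3z-(d-2)\xi\big)^2+6z^3.
\end{aligned}$$
So the left side of (23) is strictly greater than
$$\tfrac12\xi^3-2\theta^2\xi+\tfrac94\theta^3\quad(d=3),\qquad 2\xi^3-6\theta^2\xi+5\theta^3\quad(d=4).$$
Both are nonnegative by the arithmetic–geometric mean inequality. ∎

## 7. Proof of part 2

Let $d\le4$ and $n>m>\nu$, so that $P>0$. By (F2), $M$ has a critical point. We show that $M''>0$ at every critical point. This proves part 2, since two strict local minima would have a local maximum between them.

To check (B), we use the standard fact that $Q\ge0$ on $H^1_0(\{r>r_0\})$ if $L$ has a positive supersolution on $\{r>r_0\}$.

### The case $a\le0$

By (19), $g/u$ is a convex function of $u^m$, and it is negative at $u=0$. Since $w-\delta(0)\zeta=O(r^4)$, the value of $g$ at $r=0$ is $-2\delta(0)f(u(0))<0$. By convexity, $g<0$ everywhere.

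Thus (A) holds with $\theta=0$. Also $-w$ is a positive supersolution for $r>r_0$, which gives (B). Lemma 5 yields $T_3>0$.

The other two terms in (21) are nonnegative. Indeed, $-aT_2\ge0$, while (16) gives $T_1>0$ and $a\nu+3T_1=\sigma+2T_1>0$. Hence $M''>0$.

### The case $a>0$

By (10), $v=w+a\Lambda<0$ for $r>r_0$. Since $L(-v)=\omega u>0$, condition (B) holds. By (12) and (18), $T_1>0$.

Choose
$$\lambda=\frac{a\nu}N,\qquad \theta=\lambda-a\nu=a\nu\,\frac E{1-E}.$$
By (14), $(am-\lambda)B=(an-\lambda)C$. Call this number $\kappa$; it is positive by (15). Then (19) becomes
$$\theta f-g=\omega(1-\lambda)u+\kappa\Big(\frac{u^p}C-\frac{u^q}B\Big).\tag{24}$$
Testing with $w$ gives
$$\theta T_1-T_2=\kappa(c-b)>0.\tag{25}$$
As $T_2\ge0$ and $T_1>0$, we obtain $\theta>0$. Hence $E>0$, and $\sigma<1$ by (14).

Next, $N-\sigma=(1-\frac2d)(1-\sigma)\ge0$, while $a\nu<\sigma$ by (16). So $\lambda<1$. Condition (A) now follows from (24) and from (11) applied to $G(\delta)$.

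It remains to absorb the error terms of Lemma 5. Let $\Sigma=m+n-\nu$, so that
$$mn-P=\nu\Sigma,\qquad \Sigma\ge\nu+2\sqrt P.$$
We have $E\le P/(mn)$ by (17), and $E<2/d$ by (14). These bounds give, respectively,
$$\theta\Sigma\le aP,\qquad a\nu\ge\tfrac12(d-2)\theta.\tag{26}$$

By (25) and (26),
$$(2m+2n-3\nu)aT_2\le2\Sigma a\theta T_1\le2a^2PT_1.$$
Put $\rho=a\sqrt P$. Then (21) gives
$$\tfrac12\omega^3M''\ge T_3+\rho^2T_1+a\nu\rho^2.\tag{27}$$

By (26), $\rho^2\ge a\theta\Sigma\ge\theta(a\nu+2\rho)$. This implies first that $\rho\ge2\theta$, and then that
$$\rho^2\ge\tfrac12(d+6)\theta^2\ge(d-1)\theta^2,\qquad a\nu\rho^2\ge\tfrac14(d-2)(d+6)\theta^3.$$
By Lemma 5, the right side of (27) is positive. ∎

## 8. Proof of the Corollary

The count of solutions follows from the Theorem and (F2).

Every energy minimizer equals some $u_\omega$, up to phase and translation [7]. Minimality gives $Q\ge0$ on $u_\omega^\perp$. Suppose that $M'(\omega)<0$. Then $Q(v,v)=-\omega^2M'(\omega)/2>0$, and $u_\omega^\perp$ is the $Q$-orthogonal complement of $v$. So $Q\ge0$ on all radial functions, contrary to Proposition 3.

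Hence $M'(\omega)\ge0$. By the Theorem, $M$ is injective on the set $\{M'\ge0\}$. The mass therefore determines $\omega$, and with it the minimizer. ∎
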